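# Wasserstein barycenters are smooth almost everywhere, but not everywhere

Claude

*Autonomous unpublished manuscript*

**Abstract.** On any complete Riemannian manifold, the Wasserstein barycenter of finitely many smooth positive densities is smooth and positive on an open set carrying all of its mass, and the optimal maps are diffeomorphisms there. This follows from a local regularity theorem for multi-marginal optimal transport with a general cost. We also show that full regularity fails as soon as there are three marginals. Three smooth positive densities on the plane can have a discontinuous barycenter, and on every complete manifold of dimension at least two, barycenters of smooth positive densities can vanish on an open set.

## 1. Introduction

Let $M$ be a complete connected Riemannian manifold of dimension $d$, without boundary. Fix $N\ge2$ and weights $\lambda_i>0$ with sum $1$. A *barycenter* of $\mu_1,\dots,\mu_N\in\mathcal P_2(M)$ is a minimizer $\rho$ of $\sum_i\lambda_iW_2^2(\rho,\mu_i)$. It exists, and it is unique if some $\mu_i$ is absolutely continuous. We ask whether the barycenter of smooth measures is smooth.

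### Previous results

For $N=2$ this is the regularity problem for optimal maps. Smooth positive densities give smooth maps on $\mathbb R^d$ [Ca, CF], on flat tori [Co] and on round spheres [Lo]. On general domains and compact manifolds the maps are smooth outside a closed null set, by Figalli–Kim [FK] and De Philippis–Figalli [DF]. Variational proofs were given by Goldman–Otto [GO] and Otto–Prod'homme–Ried [OPR].

For $N\ge3$ and $d\ge2$, the known general results concern absolute continuity and integrability.

- Agueh and Carlier [AC] proved an $L^\infty$ bound in $\mathbb R^d$.
- Absolute continuity was proved by Kim and Pass [KP3] on compact manifolds, by Ma [Ma] under a lower Ricci bound, and by Han, Liu and Zhu [HLZ] on RCD spaces. These works also treat infinite families. See [BFR, BP] for other costs.
- For the associated multi-marginal problem, optimal maps exist [GS, KP2], and there are results on the dimension of optimal plans [Pa, BF].

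The barycenter solves an obstacle problem for a system of Monge–Ampère equations [AC], and its support need not be convex [SW]. Carlier, Eichinger and Kroshnin [CEK] point out how little is known about this problem, and obtain smoothness after adding an entropic penalty. Recent statistical work takes regularity of the barycenter's potentials as a hypothesis [LZC]. To my knowledge, there was neither a general smoothness theorem nor a counterexample.

### New results

**Theorem A (partial regularity).** *Let $k\ge0$ be an integer and $0<\alpha<1$. Suppose that each $\mu_i\in\mathcal P_2(M)$ is concentrated on an open set $\Omega_i$, where it has a positive $C^{k,\alpha}_{\rm loc}$ density. Then there are open sets $X\subset M$ and $X_i\subset\Omega_i$ with $\rho(X)=\mu_i(X_i)=1$ such that:*

1. *$\rho$ has a positive $C^{k,\alpha}_{\rm loc}$ density on $X$;*
2. *the optimal map $T_i$ from $\rho$ to $\mu_i$ is a $C^{k+1,\alpha}_{\rm loc}$ diffeomorphism of $X$ onto $X_i$.*

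*If the densities are smooth, then $\rho$ and $T_i$ are smooth on $X$. If the metric and the densities are real analytic, then $\rho$ and $T_i$ are real analytic on $X$.*

No curvature, compactness or convexity assumption is made. In particular, the multi-marginal optimal maps $T_j\circ T_i^{-1}$ of Gangbo–Święch and Kim–Pass are diffeomorphisms outside relatively closed null sets. Corollary E extends this to general costs.

Finiteness of the family is necessary. On $\mathbb R$, give weight $2^{-j}$ to the uniform measure on $[0,t_j]\cup[t_j+1,2]$, where $(t_j)_{j\ge1}$ is dense in $(0,1)$. The quantile function of the barycenter jumps at every $t_j$, so the barycenter has nowhere dense support.

The exceptional set in Theorem A cannot be removed, even where the two-marginal theory gives full regularity.

**Theorem B (a discontinuous barycenter).** *Let $d\ge2$ and $N\ge3$, with any weights. There are smooth, everywhere positive probability densities $\mu_1,\dots,\mu_N$ on $\mathbb R^d$, with Gaussian decay, whose barycenter has support exactly $\{x_1^2+x_2^2\ge1\}$. Its density has a jump at almost every point of the boundary of this set. None of the optimal maps from $\mu_i$ to $\rho$ has a continuous representative, and neither does the multi-marginal optimal map from $\mu_1$ to $\mu_2$.*

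Both thresholds are sharp. The barycenter of smooth positive densities on $\mathbb R^d$ is smooth and positive if $N=2$, by [Ca, CF], and if $d=1$, by the quantile formula.

No assumption on the geometry restores positivity.

**Theorem C (stable holes on every manifold).** *Let $d\ge2$ and $N\ge3$, with any $M$ and any weights. There are nonempty open sets $O\subset M$ and $\mathcal U\subset\mathcal P_2(M)^N$ such that every barycenter of every tuple in $\mathcal U$ gives zero mass to $O$. In particular, this happens for some tuples of smooth, everywhere positive densities. If $M$ is compact, then for such tuples none of the optimal maps from $\mu_i$ to $\rho$ has a continuous representative.*

Thus no curvature condition of Ma–Trudinger–Wang type guarantees regularity for three marginals. Regularity fails even on the flat torus and the round sphere.

### Method

The proofs in [FK, DF] rely on Caffarelli's theory for the Euclidean problem, whose analogue is false by Theorem B. We follow instead the idea of [GO] to use excess decay, in the form of the blow-up method for elliptic systems [Ev, GM]. The main new ingredient is a Caccioppoli inequality for the Kantorovich potentials, obtained directly from the dual constraint (Lemma 1(ii)). The blow-up limits solve a strongly elliptic linear system.

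Theorem B is proved by prescribing the potentials inside the hole and solving a Cauchy problem outwards from its boundary.

## 2. Regular points of multi-marginal problems

Write $y=(y_1,\dots,y_N)=(y_1,y')$ and $\oplus\psi(y)=\sum_i\psi_i(y_i)$. Let $\Delta$ be the diagonal of $(\mathbb R^d)^N$, and let $B_r\subset\mathbb R^d$ be the open ball of radius $r$ about $0$. A linear subspace of a product is *transverse* if it projects injectively to each factor.

**Theorem D.** *Let $U=U_1\times\dots\times U_N$ with $U_i\subset\mathbb R^d$ open. Let $c\in C^{k+2,\alpha}(U)$, and let $\psi_i:U_i\to\mathbb R$ be semiconcave, with $G:=c-\oplus\psi\ge0$. Let $\gamma$ be a finite measure on $U$ whose support $\Gamma$ lies in $\{G=0\}$. Suppose that $z\in\Gamma$ satisfies:*

*(a) if $y^n\in\Gamma$ and $y^n_i\to z_i$ for one index $i$, then $y^n\to z$;*

*(b) near $z_i$, the $i$-th marginal of $\gamma$ has a positive $C^{k,\alpha}$ density $f_i$;*

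*(c) each $\psi_i$ has a second-order Taylor expansion at $z_i$, and the kernel $K$ of the Hessian of $G$ at $z$ is transverse.*

*Then $\dim K=d$, and near $z$ the set $\Gamma$ is a $C^{k+1,\alpha}$ submanifold with tangent space $K$ at $z$. It is smooth, or analytic, if $c$ and the $f_i$ are.*

### 2.1. Normalization

Take $z=0$. By (a), we may restrict $\gamma$ to a small compact neighbourhood of $0$ without changing its marginals near $0$.

Write $G=Q_0+o(|y|^2)$, where $Q_0\ge0$ is a quadratic form with kernel $K$. As $y\to0$ in $\Gamma$ we have $\operatorname{dist}(y,K)=o(|y|)$, and hence $|y|\le C|y_i|$ by transversality. By (a) and (b), every point near $0\in\mathbb R^d$ is the $i$-th coordinate of a point of $\Gamma$ near $0$. Therefore $K$ projects onto each factor, and $\dim K=d$.

After a linear change of each variable $y_i$, we have $K=\Delta$ and
$$
\operatorname{dist}(y,\Delta)=o(\min_i|y_i|)\quad\text{for }y\in\Gamma,\ \min_i|y_i|\to0. \tag{1}
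$$
The matrix $A:=D^2_{y'y'}Q_0$ is positive definite. Fix $\Lambda$ so that, near the origin, $\Lambda^{-1}\le f_i\le\Lambda$ and $D^2\psi_i\le D^2_{ii}c(b)+\Lambda I$ for all $b$ near $0$. Hessian inequalities for nonsmooth functions are meant in the sense of distributions.

A *model* is a polynomial $Q$ of degree two on $(\mathbb R^d)^N$ such that $D^2_{y'y'}Q>0$ and $\min_{y'}Q(y_1,y')=0$ for every $y_1$. Its zero set is the graph of an affine map $y_1\mapsto(\ell_2(y_1),\dots,\ell_N(y_1))$. The form $Q_0$ is a model.

A *configuration* $(Q,R,\varphi,\gamma)$ consists of a model $Q$, functions $R\in C^1(B_1^N)$ and $\varphi_i\in H^1(B_1)$, and a finite measure $\gamma$ on $(\mathbb R^d)^N$ with support $\Gamma\ni0$, such that:

- **(C1)** $D^2\varphi_i\le D^2_{ii}Q+\Lambda I$, and $Q+R-\oplus\varphi\ge0$ on $B_1^N$, with equality on $\Gamma\cap B_1^N$;
- **(C2)** if $y\in\Gamma$ and $\min_i|y_i|\le\frac12$, then $\max_i|y_i|\le\frac34$;
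- **(C3)** on $B_1$, the $i$-th marginal of $\gamma$ has a density $f_i$ with values in $[\Lambda^{-1},\Lambda]$.

We attach three numbers to a configuration:
$$
E=\sum_i\|\varphi_i\|_{H^1(B_1)},\qquad \delta=\|R\|_{C^1(B_1^N)}+\sum_i\operatorname{osc}_{B_1}f_i,\qquad \tau=|D^2Q-D^2Q_0|.
$$

The *$r$-rescaling*, for $0<r\le1$, replaces each function $u\in\{Q,R,\varphi_i\}$ by $r^{-2}u(r\,\cdot)$. It replaces $\gamma$ by $r^{-d}$ times its image under $y\mapsto y/r$. This preserves (C1), (C3) and $\tau$.

In §§2.2–2.3, constants $C$ depend only on $d,N,Q_0,\Lambda$.

### 2.2. Blow-up

**Lemma 1.** *Let $(Q^n,R^n,\varphi^n,\gamma^n)$ be configurations, and let $\varepsilon_n>0$ tend to $0$. Suppose that $\tau_n\to0$, $\delta_n=o(\varepsilon_n)$, and $\varphi^n_i/\varepsilon_n\rightharpoonup h_i$ in $H^1(B_1)$. Put $\Gamma_*^n=\{y\in\Gamma^n:\min_i|y_i|\le\frac12\}$. Then:*

*(i) $Q^n\to Q_0$ and $\sup_{\Gamma^n_*}\operatorname{dist}(\cdot,\Delta)\to0$;*

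*(ii) $\limsup_n\varepsilon_n^{-1}\|\nabla\varphi^n\|_{L^2(B_{1/8})}\le C\|h\|_{L^2(B_1)}$;*

*(iii) $\sum_ih_i=0$ in $B_{1/4}$, and $\|h\|_{C^3(B_{1/8})}\le C\|h\|_{H^1(B_1)}$.*

*Proof of (i).* The functions $\varphi^n_i$ are uniformly semiconcave and tend to $0$ in $L^2$, so they tend to $0$ locally uniformly. By (C1) and (C2), $\sup_{\Gamma_*^n}Q^n\to0$. In particular $Q^n(0)\to0$.

Since $Q^n\ge0$ and the Hessians are bounded, $|\nabla Q^n(0)|^2\le CQ^n(0)\to0$. Thus $Q^n\to Q_0$, and $\sup_{\Gamma^n_*}Q_0\to0$. This proves (i).

*A change of variables.* The affine maps $\ell^n_i$ tend to the identity. For $i\ge2$, use $(\ell_i^n)^{-1}(y_i)$ as the new $i$-th variable. We now drop the index $n$ and put $w_i=y_i-y_1$. For large $n$ the following hold.

- $Q$ is a quadratic form with kernel $\Delta$, and $Q\to Q_0$. Hence $Q(y)=Q(w)$, and both $Q(w)$ and $|\nabla Q(w)|^2$ are comparable to $|w|^2$.
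- The transformed set $\Gamma_*$ lies in $B_{4/5}^N$ and contains every point of $\Gamma$ with a coordinate in $B_{1/3}$. Also $\sup_{\Gamma_*}|w|\to0$.
- On $B_{4/5}$ we have $\varphi_i\to0$ uniformly, and $\varphi_i/\varepsilon\to h_i$ weakly in $H^1$ and strongly in $L^2$.
- On $B_{4/5}$ we have $|f_i-m_i|\le2\delta$ for some constants $m_i\in[(2\Lambda)^{-1},2\Lambda]$.

All integrals against $\gamma$ below are taken over $\Gamma_*$. At $\gamma$-almost every $y\in\Gamma_*$, the function $Q+R-\oplus\varphi$ is differentiable and attains its minimum. So
$$
\nabla\varphi_i(y_i)=\nabla_iQ(w)+\nabla_iR(y). \tag{2}
$$
Squaring and integrating gives
$$
\int|w|^2\,d\gamma=O(\varepsilon^2). \tag{3}
$$

*Proof of (ii).* Fix $\zeta\in C_c^\infty(B_{1/4};[0,1])$ with $\zeta=1$ on $B_{1/6}$. Set
$$
\eta=\zeta^2,\qquad \mathcal I^2=\int\eta(y_1)|w|^2\,d\gamma,\qquad \mathcal N=\sum_i\|\varphi_i\|_{L^2(B_{4/5})}.
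$$
Both $\mathcal I$ and $\mathcal N$ are $O(\varepsilon)$, and
$$
|\eta(y_i)-\eta(y_1)|\le C\big(\zeta(y_1)|w|+|w|^2\big). \tag{4}
$$
Since $\int(\eta(y_i)-\eta(y_1))\,d\gamma=\int\eta\,(f_i-f_1)\,dx$, estimates (3) and (4) give $|m_i-m_1|\le C\mathcal I+o(\varepsilon)$. Hence
$$
|f_i-f_1|\le C\mathcal I+o(\varepsilon)\quad\text{on }B_{1/4}. \tag{5}
$$

Let $y\in\Gamma$ with $y_1\in B_{1/4}$. Compare the equality in (C1) at $y$ with the inequality in (C1) at $(y_1,\dots,y_1)$, where $Q$ vanishes. This gives
$$
Q(w)\le\sum_i\big[\varphi_i(y_i)-\varphi_i(y_1)\big]+C\delta|w|.
$$
Multiply by $\eta(y_1)$ and integrate. By the marginal conditions,
$$
\int\eta(y_1)\big[\varphi_i(y_i)-\varphi_i(y_1)\big]d\gamma=\int\big[\eta(y_1)-\eta(y_i)\big]\varphi_i(y_i)\,d\gamma+\int\eta\,\varphi_i\,(f_i-f_1)\,dx .
$$
By (4), the first term on the right is at most
$$
C\mathcal I\mathcal N+C\sup_{B_{4/5}}|\varphi_i|\int|w|^2d\gamma=C\mathcal I\mathcal N+o(\varepsilon^2).
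$$
By (5), the second term obeys the same bound. Thus $\mathcal I^2\le C\mathcal I\mathcal N+o(\varepsilon^2)$, which gives the Caccioppoli inequality
$$
\mathcal I\le C\mathcal N+o(\varepsilon).
$$
For large $n$, if $y\in\Gamma$ and $y_i\in B_{1/7}$, then $\eta(y_1)=1$. So (2) gives $\|\nabla\varphi_i\|_{L^2(B_{1/7})}\le C(\mathcal I+\delta)$. Undoing the change of variables proves (ii).

*Proof of (iii).* By (5), along a subsequence all the $m_i$ tend to the same $m>0$, and $(m_j-m_1)/\varepsilon\to a_j\in\mathbb R$. By (3), the functionals $\chi\mapsto\varepsilon^{-1}\int\chi(y_1)w_j\,d\gamma$ are uniformly bounded on $L^2(B_{1/4})$. Along a further subsequence they converge weakly to vector fields $W_j\in L^2(B_{1/4})$.

Let $\chi\in C_c^\infty(B_{1/4})$. Taylor's formula and (3) give
$$
\int\chi\,(f_j-f_1)\,dx=\int\nabla\chi(y_1)\cdot w_j\,d\gamma+O(\varepsilon^2).
$$
Hence $\operatorname{div}W_j=-a_j$.

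Next multiply (2) by $\chi(y_i)/\varepsilon$ and integrate. Replacing $\chi(y_i)$ by $\chi(y_1)$ on the right costs $O(\varepsilon)$, by (3). In the limit,
$$
m\nabla h_i=\sum_{j\ge2}A_{ij}W_j\qquad(i\ge2).
$$
Consequently $h'=(h_2,\dots,h_N)$ satisfies
$$
\operatorname{div}\sum_{j\ge2}(A^{-1})_{ij}\nabla h_j=-a_i/m\qquad(i\ge2).
$$
This system has constant coefficients, and it is strongly elliptic because $A^{-1}>0$. The first derivatives of $h'$ solve the homogeneous system. Interior estimates [GM, Ch. 4] give
$$
\|\nabla h'\|_{C^2(B_{1/8})}\le C\|\nabla h'\|_{L^2(B_{1/4})}.
$$

Finally, multiply the identity $\sum_i\varphi_i(y_i)=Q+R$ on $\Gamma_*$ by $\chi(y_1)/\varepsilon$ and integrate. The right side tends to $0$. Replacing $\chi(y_1)$ by $\chi(y_i)$ in the $i$-th term on the left costs $O(\varepsilon)$. So $\sum_ih_i=0$ in $B_{1/4}$, which also gives the estimate for $h_1$. ∎

### 2.3. Decay

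**Lemma 2.** *There are $\theta\in(0,\frac1{64})$ and $\varepsilon_0,C_0>0$ with the following property. Suppose that $0<\varepsilon\le\varepsilon_0$ and that a configuration satisfies*
$$
E\le\varepsilon,\qquad\delta\le\varepsilon_0\varepsilon,\qquad\tau\le\varepsilon_0 .
$$
*Then there are polynomials $p_i$ of degree at most two, with coefficients bounded by $C_0\varepsilon$, such that the $\theta$-rescaling of $(Q-\oplus p,R,\varphi-p,\gamma)$ is a configuration with $E\le\theta^\alpha\varepsilon$.*

*Proof.* The constants $\theta$ and $C_0$ are specified below. If no $\varepsilon_0$ works, there is a sequence of counterexamples satisfying the hypotheses of Lemma 1, with $\sum_i\|h_i\|_{H^1}\le1$.

Let $P_i$ be the second-order Taylor polynomial of $h_i$ at $0$. By Lemma 1(iii), its coefficients are bounded by $C$, we have $\sum_iP_i=0$, and $|h_i-P_i|\le C|x|^3$ on $B_{1/8}$. Define
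$$
p_i^n=\varepsilon_nP_i\quad(i\ge2),\qquad p_1^n(y_1)=\min_{y'}\Big[Q^n(y_1,y')-\sum_{i\ge2}p_i^n(y_i)\Big].
$$
For large $n$ the bracket is uniformly convex in $y'$. So $p^n_1$ is a polynomial of degree at most two, and $Q^n-\oplus p^n$ is a model. The minimizer is $\ell^n(y_1)+O(\varepsilon_n)$, locally uniformly in $y_1$. Hence
$$
p_1^n/\varepsilon_n\to-\sum_{i\ge2}P_i=P_1 .
$$
This determines $C_0$, independently of the sequence and of $\theta$.

Subtracting $p^n$ preserves (C1). By Lemma 1(i), for each fixed $r\le1$, the $r$-rescaling of $(Q^n-\oplus p^n,R^n,\varphi^n-p^n,\gamma^n)$ satisfies (C2) for large $n$.

Take $r=8\theta$. The rescaled sequence satisfies the hypotheses of Lemma 1 with the same $\varepsilon_n$. Its limit is $r^{-2}(h-P)(r\,\cdot)$, which is bounded by $C\theta$ on $B_1$. Apply Lemma 1(ii) and strong $L^2$ convergence, and rescale by a further factor $\frac18$. For the $\theta$-rescalings we obtain
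$$
\limsup_n E_n/\varepsilon_n\le C_1\theta,
$$
with $C_1$ independent of the sequence and of $\theta$. If $\theta$ is chosen so that $C_1\theta<\theta^\alpha$, this is a contradiction. ∎

### 2.4. Proof of Theorem D

*Step 1: the potentials are $C^{2,\alpha}$.* Let $q_i$ be the second-order Taylor polynomial of $\psi_i$ at $0$. For $b\in\Gamma$ near $0$, let $c^b$ be that of $c$ at $b$. Put
$$
q_i^b=q_i\quad(i\ge2),\qquad q_1^b=\min_{y'}\Big[c^b-\sum_{i\ge2}q_i\Big].
$$
Then $c^b-\oplus q^b$ is a model, and $q_1^b\to q_1$ as $b\to0$. Consider
$$
(c^b-\oplus q^b,\ c-c^b,\ \psi-q^b,\ \gamma),
$$
translated so that $b$ is the origin, and rescaled by $r$. For all small $r$ it satisfies (C1), (C3) and $\delta\le Lr^\alpha$, with $L$ independent of $b$ and $r$.

For $b=0$ we have $\tau=0$, and $E\to0$ as $r\to0$. Indeed, the rescaled functions $\psi_i-q_i$ are uniformly semiconcave and tend to $0$ uniformly on $B_2$, so they tend to $0$ in $H^1(B_1)$.

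Choose $\varepsilon\le\varepsilon_0$ so small that corrections with coefficients bounded by $C_0\varepsilon\theta^{j\alpha}$, $j\ge0$, change $\tau$ by at most $\varepsilon_0/2$ in total. Then fix $r$ small enough, with $Lr^\alpha\le\varepsilon_0\varepsilon$. For all $b\in\Gamma$ close enough to $0$ we have $E\le\varepsilon$ and $\tau\le\varepsilon_0/2$, and (C2) holds by (1).

Lemma 2 now applies repeatedly, with $\varepsilon\theta^{j\alpha}$ in place of $\varepsilon$ at step $j$. Therefore, for all $s\le r$,
$$
\inf_{\deg q\le2}\|\psi_i-q\|_{L^2(B_s(b_i))}\le C's^{2+\alpha+d/2},
$$
with $C'$ independent of $b$ and $s$. The points $b_i$ fill a neighbourhood of $0$. Campanato's characterization of Hölder spaces [Cam] gives $\psi_i\in C^{2,\alpha}$ near $0$.

*Step 2: $\Gamma$ is a graph.* Since $D^2_{y'y'}G(0)=A>0$, the set $\{\nabla_{y'}G=0\}$ is, near $0$, a $C^{1,\alpha}$ graph
$$
F(x)=(x,F_2(x),\dots,F_N(x)),\qquad DF_i(0)=I.
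$$
This graph contains $\Gamma$ near $0$. It coincides with $\Gamma$ there, since $\Gamma$ projects onto a neighbourhood of $0$. This settles the case $k=0$.

*Step 3: higher regularity.* Write $F_1(x)=x$ and $c_{ij}=D^2_{ij}c$. For $i\ge2$,
$$
\det DF_i=\frac{f_1(x)}{f_i(F_i)},\qquad \sum_{j\ne i}DF_i^{\mathsf T}c_{ij}(F)DF_j\ \text{ is symmetric}. \tag{6}
$$
The first equation is conservation of mass. For the second, differentiate $\nabla\psi_i(F_i)=\nabla_ic(F)$. This shows that the sum equals $DF_i^{\mathsf T}(D^2\psi_i-c_{ii})DF_i$.

Write (6) as $\mathcal E(x,F,DF)=0$. The map $\mathcal E$ is polynomial in $DF$, with coefficients that are $C^{k,\alpha}$ in $(x,F)$. Let $\mathcal L$ be its derivative with respect to $(DF_2,\dots,DF_N)$ at the origin. Because $K=\Delta$, we have $\sum_{j\neq i}c_{ij}(0)=-A_{ii}$. It follows that
$$
\mathcal L(Z_2,\dots,Z_N)=\Big(\operatorname{tr}Z_i,\ \operatorname{skew}\sum_{j\ge2}A_{ij}Z_j\Big)_{i\ge2}.
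$$

Suppose that $\mathcal L$ vanishes at $Z_j=a_j\otimes\xi$, with $\xi\ne0$. Then $a_i\perp\xi$ and $(Aa)_i\parallel\xi$ for every $i$. So $a\cdot Aa=0$, and $a=0$. Consequently the quasilinear system
$$
\operatorname{div}\big(\mathcal L^{\mathsf T}\mathcal E(x,F,DF)\big)=0
$$
satisfies the Legendre–Hadamard ellipticity condition near the origin.

If $k\ge1$, the difference quotients of $F$ solve linear elliptic systems in divergence form, with coefficients and data bounded in $C^{0,\alpha}$. Schauder estimates [GM, Ch. 5] give $F\in C^{2,\alpha}$, and then $F\in C^{k+1,\alpha}$ by induction. The neighbourhood does not depend on $k$, so smooth data give a smooth $F$. Finally, smooth solutions of analytic elliptic systems are analytic [Mo]. ∎

### 2.5. General costs

**Corollary E.** *Let $\mu_i$ be probability measures with positive $C^{k,\alpha}_{\rm loc}$ densities on bounded open sets $\Omega_i\subset\mathbb R^d$. Let $c$ be $C^{k+2,\alpha}$ near $Y=\prod_i\overline\Omega_i$. Assume the following.*

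- *Twist: suppose that a nonnegative function $c-\oplus\psi$ on $Y$ vanishes at $y$ and $\tilde y$. If $y_i=\tilde y_i$ and $\nabla_ic(y)=\nabla_ic(\tilde y)$ for some $i$, then $y=\tilde y$.*
- *Nondegeneracy: for $y\in Y$, every positive semidefinite matrix with the same off-diagonal blocks as $D^2c(y)$ has transverse kernel.*

*Then the support of any optimal plan has a relatively open subset of full measure that is locally the graph of $C^{k+1,\alpha}$ diffeomorphisms.*

*Proof.* Take mutually $c$-conjugate optimal potentials [Ke]. They are locally semiconcave, so Alexandrov's theorem and nondegeneracy give (c) at almost every $z$. At such a point, every $y$ in the support with $y_i=z_i$ satisfies $\nabla_ic(y)=\nabla\psi_i(z_i)$. Twist and compactness give (a). Condition (b) holds by assumption, and Theorem D applies. ∎

The first assumption is Kim and Pass's twist on splitting sets [KP1], imposed in each variable. For $N=2$, both assumptions follow from the usual twist and nondegeneracy conditions of [DF].

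## 3. Proof of Theorem A

Put $\kappa(x,y)=\frac12\operatorname{dist}(x,y)^2$ and $c(y)=\min_x\sum_i\lambda_i\kappa(x,y_i)$. Given a barycenter $\rho$, glue optimal plans from $\rho$ to the $\mu_i$ into a measure $\pi$ on $M\times M^N$. Let $\mathcal S$ be its support and $\gamma$ its marginal on $M^N$. We use three known facts; see [KP2, CMS], and [Ma, §2] for noncompact $M$.

- **(F1)** The plan $\gamma$ is optimal for $c$. For every $(x,y)\in\mathcal S$, the point $x$ attains the minimum defining $c(y)$.
- **(F2)** If $x$ attains that minimum, no $y_i$ lies in the cut locus of $x$. Thus $\kappa$ is smooth near $(x,y_i)$, with invertible mixed Hessian.
- **(F3)** The functions $\kappa(x,\cdot)$ are locally semiconcave, uniformly for $x$ in a compact set.

The next lemma prevents mass from arriving from infinity.

**Lemma 3.** *Let $\sigma$ be an optimal plan for $\kappa$ between two measures in $\mathcal P_2(M)$.*

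*(i) Let $(a,b),(a',b')\in\operatorname{supp}\sigma$, and let $p$ lie on a minimizing geodesic from $a$ to $b$. If $\operatorname{dist}(a',p)\le\operatorname{dist}(a,p)-t$ with $t>0$, then $t\operatorname{dist}(a,b)\le\operatorname{dist}(a,b')^2$.*

*(ii) Suppose that the first marginal is absolutely continuous. Then for $\sigma$-almost every $(a,b)$, the conditions $(a_n,b_n)\in\operatorname{supp}\sigma$ and $a_n\to a$ imply $b_n\to b$.*

*Proof.* (i) We have $\operatorname{dist}(a',b)\le\operatorname{dist}(a,b)-t$. By cyclical monotonicity,
$$
t\operatorname{dist}(a,b)\le\operatorname{dist}(a,b)^2-\operatorname{dist}(a',b)^2\le\operatorname{dist}(a,b')^2 .
$$

(ii) Let $a$ be a density point of the first projection of $\operatorname{supp}\sigma$. Suppose that $b_n\to\infty$ along a subsequence. Let $p_n$ be at distance $1$ from $a_n$ on a minimizing geodesic to $b_n$, and pass to a subsequence with $p_n\to p$. The open ball $B(p,1)$ has positive lower density at $a$, so it contains a point $a'$ of the projection. Then (i) bounds $\operatorname{dist}(a_n,b_n)$, a contradiction.

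So $(b_n)$ is bounded, and it remains to show that almost every fibre of $\operatorname{supp}\sigma$ is a single point. The restriction of $\sigma$ to a product of large balls is optimal and has a Lipschitz Kantorovich potential $u$. Where $u$ is differentiable, the only possible partner of $a$ is $\exp_a(-\nabla u(a))$ [CMS, Lemma 3.3]. Exhausting $M$ by countably many balls finishes the proof. ∎

*Step 1: transversality holds almost everywhere.* Exhaust $M$ by countably many closed balls $Y$. The restriction of $\gamma$ to $Y^N$ is optimal for its own marginals. By duality [Ke], there are functions $\psi_i$ on $Y$ with $\oplus\psi\le c$, with equality on the support of the restriction, and with
$$
\psi_i(y_i)=\min_{y_j\in Y,\ j\ne i}\Big[c(y)-\sum_{j\ne i}\psi_j(y_j)\Big].
$$
By (F3), they are locally semiconcave in the interior of $Y$.

Call $(x_0,z)\in\mathcal S$ *good* if, for one of these balls, each $z_i$ lies in $\Omega_i\cap\operatorname{int}Y$ and each $\psi_i$ has a second-order expansion at $z_i$. By Alexandrov's theorem, $\pi$-almost every point is good.

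Near a good point, the function
$$
\widetilde G(x,y)=\sum_i\big[\lambda_i\kappa(x,y_i)-\psi_i(y_i)\big]
$$
is nonnegative and vanishes on $\mathcal S$. In charts, its Hessian at $(x_0,z)$ is a nonnegative form
$$
\xi\cdot H\xi+\sum_i\big(2\eta_i\cdot C_i\xi+\eta_i\cdot H_i\eta_i\big),
$$
and each $C_i$ is invertible by (F2). In a positive semidefinite matrix, a null vector of a diagonal block is also annihilated by the off-diagonal blocks in its column. Hence $H>0$ and $H_i>0$.

Vectors in the kernel $\widetilde K$ of the Hessian satisfy $\eta_i=-H_i^{-1}C_i\xi$. So $\widetilde K$ is transverse in the product of all $N+1$ factors.

*Step 2: absolute continuity.* By transversality, $\operatorname{dist}(y_1,z_1)\le C\operatorname{dist}(x,x_0)$ for $(x,y)\in\mathcal S$ near a good point $(x_0,z)$. Group the good points according to the constant $C$ and the size of the neighbourhood, and split each group into sets of small diameter. This covers them by countably many sets on which $y_1$ is a Lipschitz function of $x$. Lipschitz maps preserve null sets and $\mu_1$ is absolutely continuous, so $\rho$ is absolutely continuous.

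Lemma 3(ii) now applies in both directions to the plan between $\rho$ and each $\mu_i$. Thus $\pi$-almost every $(x_0,z)$ has the following property.

> $(*)$ If one of the $N+1$ coordinates of a sequence in $\mathcal S$ converges to the corresponding coordinate of $(x_0,z)$, then the sequence converges to $(x_0,z)$.

*Step 3: regularity.* Fix a good point with property $(*)$. Since $H>0$, for $y$ near $z$ the function $x\mapsto\sum_i\lambda_i\kappa(x,y_i)$ has a unique critical point $\bar x(y)$ near $x_0$, and $\bar x$ is smooth. By $(*)$ and (F1), there is a product neighbourhood $U$ of $z$ such that every $(x,y)\in\mathcal S$ with $y\in U$ has $x=\bar x(y)$.

Apply Theorem D to $\gamma|_U$, the potentials $\psi_i$ and the smooth cost $\sum_i\lambda_i\kappa(\bar x(y),y_i)$. Here $G(y)=\widetilde G(\bar x(y),y)$. Conditions (a) and (b) follow from $(*)$ and the hypothesis on the densities. If $\eta$ lies in the kernel of the Hessian of $G$ at $z$, then $(D\bar x(z)\eta,\eta)\in\widetilde K$. This gives (c).

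So near $(x_0,z)$, the set $\mathcal S$ is a $d$-dimensional $C^{k+1,\alpha}$ submanifold, whose tangent space at $(x_0,z)$ lies in $\widetilde K$. A small open piece of it therefore projects diffeomorphically onto an open set in each of the $N+1$ factors. By $(*)$, a small enough piece is also the full preimage in $\mathcal S$ of each of its projections.

The union of all these pieces has full $\pi$-measure, and every projection is injective on it. Let $X,X_1,\dots,X_N$ be its projections. The union is the graph of diffeomorphisms $T_i:X\to X_i$. On $X$, the density of $\rho$ is $(f_1\circ T_1)\,|\det DT_1|$, where $f_1$ is the density of $\mu_1$. This is positive and $C^{k,\alpha}_{\rm loc}$.

The smooth and analytic cases follow in the same way, since $\kappa$ is analytic off the cut locus when the metric is analytic. ∎

## 4. Proof of Theorem B

We first work in $\mathbb R^2$. Put $s=(|x|^2-1)/2$. For a small $\varepsilon>0$ we construct convex $C^1$ functions $u_1,u_2,u_3$ with
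$$
\tfrac13(u_1+u_2+u_3)=\tfrac12|x|^2-\varepsilon s^2\,\mathbf 1_{\{s<0\}}, \tag{7}
$$
whose Hessian determinants agree just outside the unit circle.

### Step 1: the hole and the far field

Let $e_1,e_2,e_3$ be unit vectors at mutual angles $2\pi/3$, and put $t_i=e_i\cdot x$. Then $\sum t_i^2=\frac32|x|^2$ and $\sum t_i^4=\frac98|x|^4$. Choose a smooth even function $V$ with
$$
V(t)=\tfrac29t^4-\tfrac13t^2+\tfrac1{12}\qquad(|t|\le2),
$$
such that $V''$ is bounded and nondecreasing on $[0,\infty)$. Put $\Phi=\sum_iV(t_i)$.

For $|x|\le2$ we have $\Phi=s^2$, so $D^2\Phi=2(x\otimes x+sI)$. For $|x|\ge2$, two of the $|t_i|$ are at least $1$. Since $V''+\frac23\ge\frac83\min(t^2,1)$, in that region
$$
D^2\Phi=\sum_i\big(V''(t_i)+\tfrac23\big)e_i\otimes e_i-I\ \ge\ \tfrac83\cdot\tfrac12I-I=\tfrac13I .
$$

Fix $\varepsilon>0$ so small that $g(t)=t^2-3\varepsilon V(t)$ satisfies $g''\ge1$. On the closed unit disc define
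$$
u_i=g(t_i).
$$
Then (7) holds on the disc. Outside the disc, the functions
$$
u_i^{\rm far}=g(t_i)+\varepsilon\Phi
$$
satisfy (7) and have positive definite Hessians. We must modify them near the circle to make the determinants equal.

### Step 2: a Cauchy problem

In polar coordinates $(r,\vartheta)$, seek functions $w_i$ with $w_i=\partial_rw_i=0$ on the unit circle, such that
$$
\det D^2\big(g(t_i)+w_i\big)\ \text{ is independent of }i,\qquad\sum_i\partial_r^2w_i=3\varepsilon\,\partial_r^2(s^2).
$$
We have
$$
\det D^2u=u_{rr}\Big(\frac{u_r}r+\frac{u_{\vartheta\vartheta}}{r^2}\Big)-\Big(\partial_r\frac{u_\vartheta}r\Big)^2,
$$
so these three equations are linear in the unknowns $\partial_r^2w_i$. On the circle, the coefficient of $\partial_r^2w_i$ in the $i$-th determinant is
$$
m_i=g''(t_i)(1-t_i^2)\ge0 .
$$
At most one $m_i$ vanishes at any point of the circle. Hence the linear system is invertible there: up to sign, its determinant is $\sigma=m_1m_2+m_2m_3+m_3m_1>0$.

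All the data are analytic near the circle. The Cauchy–Kovalevskaya theorem gives local analytic solutions, which patch together on an annulus by uniqueness. The Cauchy data give $\sum_iw_i=3\varepsilon s^2$. They also give $w_i=s^2a_i$ with $a_i$ analytic, so $\sum_ia_i=3\varepsilon$.

Put $u_i^{\rm near}=g(t_i)+s^2a_i$, and let $J$ be the common Hessian determinant. On the circle, $D^2u_i^{\rm near}=g''(t_i)\,e_i\otimes e_i+2a_i\,x\otimes x$, so $J=2a_im_i$. Therefore, on the circle and with $\{i,j,l\}=\{1,2,3\}$,
$$
a_i=\frac{3\varepsilon\,m_jm_l}{\sigma}\ge0,\qquad J=\frac{6\varepsilon\,m_1m_2m_3}{\sigma}. \tag{8}
$$
In particular, $J>0$ on the circle except at the six points $\pm e_i$.

We claim that, for some $s_0\in(0,1)$ and $c_0>0$, the following hold on $\{0<s\le s_0\}$:
$$
D^2u_i^{\rm near}\ge e_i\otimes e_i+\tfrac\varepsilon2(x\otimes x+sI)\quad\text{where }a_i\ge\tfrac\varepsilon2, \tag{9}
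$$
$$
D^2u_i^{\rm near}\ge c_0sI\quad\text{everywhere}. \tag{10}
$$
Inequality (9) follows by applying Young's inequality to the middle term of
$$
D^2(s^2a_i)=2a_i(x\otimes x+sI)+2s(x\otimes\nabla a_i+\nabla a_i\otimes x)+s^2D^2a_i .
$$
At each point some $a_i$ is at least $\varepsilon$, so (9) gives $J\ge\varepsilon s/2$. All three Hessians have determinant $J$. By (8), their traces are positive and bounded near the circle. This proves (10).

### Step 3: gluing

Fix a smooth nondecreasing function $\chi_0$ that is $0$ on $(-\infty,0]$, is $1$ on $[1,\infty)$, and is convex where $\chi_0\le\frac12$. For small $\beta>0$ and $s>0$ put
$$
\chi(s)=\chi_0\big(1+\beta\log(s/s_0)\big),\qquad\omega=4s\chi'+s^2\chi''=3\beta\chi_0'+\beta^2\chi_0'' .
$$
Then $|s\chi'|+|\omega|\le C\beta$ and $\omega\ge-C\beta^2\chi$, with $C$ independent of $\beta$.

Outside the disc define $u_i=(1-\chi)u_i^{\rm near}+\chi u_i^{\rm far}$. Then (7) holds everywhere. On $\{0<s\le s_0\}$ we have $u_i^{\rm far}-u_i^{\rm near}=s^2(\varepsilon-a_i)$, so
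$$
D^2u_i=(1-\chi)D^2u_i^{\rm near}+\chi D^2u_i^{\rm far}+\omega(\varepsilon-a_i)\,x\otimes x+O(\beta s).
$$
Also $D^2u_i^{\rm far}\ge2\varepsilon(x\otimes x+sI)$ there. We distinguish two cases.

- Where $a_i\ge\varepsilon/2$, inequality (9) gives $D^2u_i\ge(\frac\varepsilon2-C\beta)(x\otimes x+sI)$.
- Where $a_i<\varepsilon/2$, we have $\omega(\varepsilon-a_i)\ge-C\beta^2\chi$. So (10) gives
$$
D^2u_i\ge\big(\min(c_0,2\varepsilon)-C\beta\big)sI+(2\varepsilon-C\beta^2)\chi\,x\otimes x .
$$

Fix $\beta$ small. Then $D^2u_i>0$ on all of $\{|x|>1\}$. The functions $u_i$ are $C^1$ across the circle, so they are convex on $\mathbb R^2$. For $|x|\ge2$ their Hessians lie between two positive multiples of $I$. Hence each $\nabla u_i$ is proper and onto.

### Step 4: the measures

The map $\nabla u_i$ sends both the closed disc and the circle onto the segment $L_i=[-g'(1),g'(1)]\,e_i$. A convex function is affine between two points where its gradient takes the same value. So $\nabla u_i$ is a diffeomorphism from $\{|x|>1\}$ onto $\mathbb R^2\setminus L_i$.

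Choose a probability density $\rho$ with the following properties:

- it vanishes in the open disc;
- it is smooth on $\{|x|\ge1\}$ and positive on $\{|x|>1\}$;
- it is a constant multiple of $J$ for small $s\ge0$, and is Gaussian for $|x|\ge2$.

By (8), $\rho$ jumps at every point of the circle except six.

Let $\mu_i=(\nabla u_i)_\#\rho$. Off $L_i$, its density is $(\rho/\det D^2u_i)\circ(\nabla u_i)^{-1}$, which is smooth and positive, with Gaussian decay. Just outside the circle, $\rho/\det D^2u_i$ is a positive constant. By properness, the density of $\mu_i$ equals this constant on a neighbourhood of $L_i$ with $L_i$ removed. Since $\mu_i(L_i)=0$, the measure $\mu_i$ has a smooth positive density on all of $\mathbb R^2$.

For $|t|<1$, the inverse $(\nabla u_i)^{-1}$ has two distinct limit values at $g'(t)e_i$, namely $x^\pm=te_i\pm\sqrt{1-t^2}\,e_i^\perp$. For $j\ne i$ we also have $\nabla u_j(x^+)\ne\nabla u_j(x^-)$. So neither $(\nabla u_i)^{-1}$ nor $\nabla u_j\circ(\nabla u_i)^{-1}$ has a continuous representative.

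For $d>2$, add $\frac12(x_3^2+\dots+x_d^2)$ to each $u_i$, and multiply $\rho$ by a Gaussian density in these variables. Then (7) holds with $s=(x_1^2+x_2^2-1)/2$. For general $N$ and weights, set
$$
v_1=\frac{u_1}{3\lambda_1},\qquad v_2=\frac{u_2}{3\lambda_2},\qquad v_i=\frac{u_3}{3(N-2)\lambda_i}\quad(i\ge3),
$$
and put $T_i=\nabla v_i$ and $\mu_i=(T_i)_\#\rho$. These measures are dilates of the previous ones.

It remains to check that $\rho$ is their barycenter. We use the duality argument of [AC]. For any $\nu\in\mathcal P_2(\mathbb R^d)$, the Fenchel–Young inequality gives
$$
\tfrac12W_2^2(\nu,\mu_i)\ge\int\big(\tfrac12|x|^2-v_i\big)d\nu+\int\big(\tfrac12|y|^2-v_i^*\big)d\mu_i ,
$$
with equality for $\nu=\rho$. By (7), the function $\frac12|x|^2-\sum_i\lambda_iv_i$ is nonnegative and vanishes on $\operatorname{supp}\rho$. Summing with the weights $\lambda_i$ shows that $\rho$ is a minimizer. ∎

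## 5. Proof of Theorem C

Let $\rho,T_i,\mu_i$ be the Euclidean example of Section 4, and put $Z=\operatorname{supp}\rho$. Let $B$ be the closed ball of radius $\frac14$ about $(\frac12,0,\dots,0)$. Differentiating (7) gives
$$
\sum_i\lambda_iT_i(x)\ne x\qquad\text{for all }x\in B. \tag{11}
$$

Fix $p\in M$, identify its tangent space isometrically with $\mathbb R^d$, and put $\iota_r(x)=\exp_p(rx)$.

**Claim.** *For all small $r$, if $W_2(\nu_i,(\iota_r)_\#\mu_i)<r^2$ for every $i$, then every barycenter of $(\nu_i)$ gives zero mass to $\iota_r(B)$.*

This gives the sets $O$ and $\mathcal U$. Suppose that the claim fails along a sequence $r_n\to0$, with tuples $(\nu^n_i)$. Let $\pi_n$ be the glued plans of Section 3. Then there are points $(x^n,y^n)\in\operatorname{supp}\pi_n$ with $x^n\in\iota_{r_n}(B)$.

We use normal coordinates at $p$, divided by $r_n$. In these coordinates, $\operatorname{dist}/r_n$ converges locally uniformly to the Euclidean distance.

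*Convergence of the plans.* Test the barycenter problem with $(\iota_{r_n})_\#\rho$. Since $\operatorname{dist}(\iota_rx,\iota_ry)\le r(|x|+|y|)$, dominated convergence gives
$$
\limsup_n\ r_n^{-2}\int\sum_i\lambda_i\operatorname{dist}(x,y_i)^2\,d\pi_n\le\sum_i\lambda_iW_2^2(\rho,\mu_i).
$$
The rescaled $\nu_i^n$ converge weakly to $\mu_i$. Together with the cost bound, this shows that the mass of $\pi_n$ outside the chart tends to $0$ and that the rescaled plans are tight.

Any limit has $y_i$-marginals $\mu_i$, and its cost is at most the Euclidean minimum. By uniqueness of the barycenter and of the optimal maps, the limit is $(\mathrm{id},T_1,\dots,T_N)_\#\rho$. Hence, for each $x'\in Z$, the point $(x',T_1(x'),\dots,T_N(x'))$ is a limit of points of the rescaled supports.

*The rescaled points $y_i^n$ are bounded.* Otherwise, take the point at distance $2r_n$ from $x^n$ on a minimizing geodesic to $y_i^n$. After rescaling, these points converge along a subsequence. The open ball of radius $2$ about the limit meets $Z$. Lemma 3(i), with $t$ comparable to $r_n$, then gives $\operatorname{dist}(x^n,y^n_i)=O(r_n)$. This is a contradiction.

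*The limit point.* Along a subsequence, the rescaled $(x^n,y^n)$ converge to some $(x,y)$ with $x\in B$. By (F1), $x=\sum_i\lambda_iy_i$. By cyclical monotonicity,
$$
\big(T_i(x')-y_i\big)\cdot(x'-x)\ge0\qquad\text{for all }x'\in Z .
$$

The map $T_i$ is proper and sends $Z$ onto $\mathbb R^d$. Given $v\in\mathbb R^d$ and $t>0$, choose $x_t\in Z$ with $T_i(x_t)=y_i+tv$. Then $v\cdot x_t\ge v\cdot x$. Letting $t\to0$, we see that the compact convex set $T_i^{-1}(y_i)$ meets the half-space $\{x':v\cdot x'\ge v\cdot x\}$.

This holds for every $v$, so $x\in T_i^{-1}(y_i)$. Thus $x=\sum_i\lambda_iT_i(x)$, which contradicts (11). The claim is proved.

Smooth positive densities are dense in $\mathcal P_2(M)$, so $\mathcal U$ contains tuples of them. Finally, let $M$ be compact and take such a tuple. Suppose that the optimal map $S$ from one of the marginals to the barycenter is continuous. Its whole graph then lies in the support of the optimal plan, which is a projection of the compact set $\mathcal S$.

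By (F1) and (F2), $S(y)$ is never in the cut locus of $y$. So $S$ is homotopic to the identity along minimizing geodesics. Its mod $2$ degree is $1$, and hence it is onto. But its image lies in the support of the barycenter, which misses $O$. This contradiction completes the proof. ∎
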